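# A short proof of the classification of six-dimensional line-bundle multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahner, Noja, Saberi and Walcher classified the six-dimensional $\mathcal N=(1,0)$ multiplets whose derived supertranslation invariants are the sections of a line bundle on $\mathbb P^1\times\mathbb P^3$. Their proof rests on an equivalence of dg-categories. We give a direct proof. At zero momentum such a multiplet resolves the module of sections. A comparison map of resolutions then extends to all orders in the momentum, because negative Ext groups vanish. We also derive the component fields by hand and compute the holomorphic twist for every line bundle.

## 1. The theorem and previous work

Let $U=\mathbb C^2$ and $S=\mathbb C^4$ have bases $u_i$ and $s_\alpha$, and let $G=SL(U)\times SL(S)$. The supertranslation algebra is $\mathfrak t=\mathfrak t_1\oplus V$, with $\mathfrak t_1^*=U\otimes S$ and $V^*=\Lambda^2S$. The super Poincaré algebra is $\mathfrak p=\mathfrak g\ltimes\mathfrak t$.

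Put $R=\operatorname{Sym}\mathfrak t_1^*=\mathbb C[\lambda_{i\alpha}]$. The components $q^\mu$ of $\frac12[\lambda,\lambda]$ are the $2\times2$ minors of $(\lambda_{i\alpha})$. They cut out $Y=\mathbb P^1\times\mathbb P^3$. The line bundles on $Y$ are the $\mathcal O(n,m)$, with section modules
$$\Gamma_{n,m}=\bigoplus_{d\in\mathbb Z}\operatorname{Sym}^{n+d}U\otimes\operatorname{Sym}^{m+d}S .$$
The $d$-th summand has weight $d$, and $\lambda_{i\alpha}$ acts as $u_is_\alpha$. Let $\mu A(n,m)$ be the component-field pure spinor multiplet of $\Gamma_{n,m}$. The definitions are recalled in §2.

**Theorem A (classification).** *Let $E$ be a multiplet with sections $\mathcal E$. Its derived invariants $H^\bullet(\mathfrak t,\mathcal E)$ are the section module of a line bundle on $Y$ if and only if $E$ is quasi-isomorphic to some $\mu A(n,m)$. The pair $(n,m)$ is unique. In that case there is a single quasi-isomorphism $\mu A(n,m)\to E$, which is an isomorphism if $E$ is minimal.*

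Write $U_k=\operatorname{Sym}^kU$, which is zero for $k<0$. Let $S_\nu$ be the irreducible $GL(S)$-module of highest weight $\nu$, and let $\omega_k$ be the highest weight of $\Lambda^kS$. Replacing $(n,m)$ by $(n+1,m+1)$ only lowers ghost numbers by one, so the following list is complete.

**Theorem B (component fields).** *The fields of $\mu A(n,m)$ are as follows.*

| $(n,m)$ | fields | range | order in $\theta$ | ghost number |
|---|---|---|---|---|
| $(n,0)$, $n\ge-1$ | $U_{n-k}\otimes\Lambda^kS$ | $0\le k\le4$ | $k$ | $0$ |
| | $U_{k-n-2}\otimes\Lambda^kS$ | $1\le k\le4$ | $k-1$ | $1$ |
| $(0,m)$, $m\ge2$ | $U_{a-b}\otimes S_{\omega_a+\omega_b+(m-2)\omega_1}$ | $1\le b\le a\le4$ | $a+b-2$ | $0$ |

For $(n,0)$ with $n=0,1,2$ these are the vector multiplet, the hypermultiplet and the antifields of the vector multiplet.

### Previous proofs

The classification and the list are the main result of [HNSW, §§3.2–3.4]. The classification is deduced there from the equivalence of dg-categories between multiplets and equivariant $C^\bullet(\mathfrak t)$-modules, due to Elliott, Hahner and Saberi [EHS, Theorem 4.3]. That route extends the superspace construction to dg-modules and proves it quasi-inverse to derived invariants. I know of no other proof. Recent work on recognizing multiplets [HS] relies on the same equivalence.

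The fields are found in [HNSW] from Hilbert series. These give only Euler characteristics, so cancellations must be excluded separately. The underlying Tor groups are also known in commutative algebra. For $n-m\ge-1$ they come from complexes of Eagon–Northcott type. Reiner and Roberts [RR] computed them for all two-factor Segre embeddings, extending work of Lascoux; see also [FH]. Netay [N] gave a computation by the Cauchy and Pieri rules, which splits the Koszul complex into truncated cubes and finds all nonzero matrix entries of the differential.

### What is new

- **The proof of Theorem A.** It uses only the Poincaré lemma and elementary properties of free resolutions. It needs no derived superspace functor, no equivalence of categories and no strictification.
- **A shorter calculation for Theorem B.** We start from the same two rules as Netay, but exploit $\dim U=2$. The analysis of matrix entries reduces to applying two explicit operators to monomials.
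- **The twist of every $\mu A(n,m)$.** This supplement (§5) follows from the lemma that proves Theorem A. In [HNSW] it is proved for $n-m\ge3$ and recalled for $n-m=0,1,2$.

Several ideas are borrowed. The link between non-derivative supersymmetry transformations and free resolutions, including the substance of Lemma 1(a), is from [EHSW, EHS]. The induction in Lemma 2 is the method of higher homotopies of Shamash [Sh] and Eisenbud [E]. Section 4 is suggested by Howe duality for $(\mathfrak{gl}_4,\mathfrak{gl}_{1|2})$, and §5 by the local view of twisting in [SW]. No theorem from these sources is assumed.

## 2. Definitions

**Gradings.** We use the Tate bidegree of [HNSW, §2.1], and call its entries *degree* and *weight*. Their sum is the *ghost number*, and parity is degree mod 2. Let $x,\theta$ be the coordinates on superspace, let $v^\mu$ be the translation ghosts, and write $p_\mu$ for $\partial_\mu=\partial/\partial x^\mu$. The bidegrees are
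$$\lambda:(0,1),\qquad\theta:(-1,1),\qquad v:(-1,2),\qquad x:(-2,2),\qquad p:(2,-2).$$
Modules such as $\Gamma_{n,m}$ sit in degree $0$. So the hypothesis of Theorem A says that $H^\bullet(\mathfrak t,\mathcal E)$ is concentrated in degree $0$ and is isomorphic to some $\Gamma_{n,m}$ as a weight-graded $R$-module.

**Multiplets.** A multiplet has sections $\mathcal E=C^\infty(\mathbb R^6)\otimes F$. The fibre $F$ is a bigraded $G$-module, finite-dimensional in each ghost number. It carries a differential $D$ and a homotopy ($L_\infty$) action $\rho$ of $\mathfrak p$ by differential operators. As in [HNSW, §2.1], these are homogeneous for the bidegree.

The even part $\mathfrak g\ltimes V$ acts geometrically, and the higher components of $\rho$ involve only supercharges. The appendix proves Theorem A also under the weaker convention in which higher components may mix even and odd arguments.

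The structure maps commute with translations, so they have constant coefficients. Absorbing signs and factorials, collect them in one $G$-invariant series of bidegree $(1,0)$:
$$\delta(\lambda,p)=D+\rho^{(1)}(\lambda)+\rho^{(2)}(\lambda,\lambda)+\cdots .$$
The derived invariants are the cohomology of the Chevalley–Eilenberg complex
$$C^\bullet(\mathfrak t,\mathcal E)=\bigl(R\otimes\Lambda[v]\otimes\mathcal E,\ \ d_{\mathfrak t}+v\cdot\partial+\delta(\lambda,\partial)\bigr),\qquad d_{\mathfrak t}=-q^\mu\frac{\partial}{\partial v^\mu}.$$
Like all Lie algebra cohomology, they are preserved by quasi-isomorphisms. The $L_\infty$ relations say that this differential squares to zero, that is,
$$\delta^2=W,\qquad W:=q^\mu(\lambda)\,p_\mu. \tag{1}$$
Thus a multiplet is a matrix factorization of $W$. It is *minimal* if $\delta(0,0)=0$.

Similarly, a $G$-invariant series $\Phi(\lambda,p)$ of bidegree $(0,0)$ with $\delta'\Phi=\Phi\delta$ is a morphism of multiplets. It is a quasi-isomorphism if the chain map $\Phi(0,\partial):\mathcal E\to\mathcal E'$ is one.

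We do not assume that $F$ is bounded. If it is unbounded below in ghost number, tensor products with $R$ are $\lambda$-adically completed in each ghost number, as usual for Lie algebra cochains. We then treat $R\otimes F$ one weight at a time.

**Pure spinor multiplets.** Let $\Gamma=\Gamma_{n,m}$, and write $\bar\lambda$ for the action of $\lambda$ on $\Gamma$. Let $W(\cdot,\cdot)$ be the symmetric bilinear form with $W(\lambda,\lambda)=W$. The superfield multiplet $A(\Gamma)$ has fibre $\Lambda[\theta]\otimes\Gamma$ and
$$\delta=(\bar\lambda-\lambda)\cdot\partial_\theta-W(\bar\lambda+\lambda,\theta). \tag{2}$$
The $\bar\lambda$-terms are the pure spinor differential, and the $\lambda$-terms are the supercharges. Equation (1) holds because $W(\bar\lambda,\bar\lambda)=0$.

By definition, $\mu A(n,m)$ is the minimal multiplet obtained from $A(\Gamma)$ by equivariant homotopy transfer to the Koszul homology
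$$H^\bullet\bigl(\Lambda[\theta]\otimes\Gamma,\ \bar\lambda\cdot\partial_\theta\bigr). \tag{3}$$
It is quasi-isomorphic to $A(\Gamma)$ by construction. Its fibre (3) is finite-dimensional and lies in degrees $\le0$.

## 3. Proof of Theorem A

Setting $p=0$ in (1) gives a complex of $R$-modules
$$L_E=\bigl(R\otimes F,\ \delta(\lambda,0)\bigr).$$

**Lemma 1.**

(a) $H^\bullet(\mathfrak t,\mathcal E)=H^\bullet(L_E)$.

(b) *Let $\Phi$ be a morphism. If $\Phi(\lambda,0)$ is a quasi-isomorphism, then so are $\Phi(0,0)$ and $\Phi(0,\partial)$.*

*Proof.* (a) $L_E$ is the subcomplex of cochains independent of $x$ and $v$. Filter by powers of $\lambda$; this filtration is complete. The associated graded differential is $v\cdot\partial+D$, and $v\cdot\partial$ is the de Rham differential of $\mathbb R^6$. The form degree is bounded, so the Poincaré lemma shows that the inclusion is a quasi-isomorphism on each graded piece. Hence it is a quasi-isomorphism.

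(b) The cone $C$ of $\Phi(\lambda,0)$ is acyclic. Multiplication by $\lambda_{11}$ is injective on $C$, so $C/\lambda_{11}C$ is acyclic. Repeating this for all eight variables shows that the cone of $\Phi(0,0)$ is acyclic.

Now filter the cone of $\Phi(0,\partial)$ by the weight of the fibre. Terms of order $k$ in $\partial$ raise this weight by $2k$. So the associated graded complex is $C^\infty(\mathbb R^6)\otimes\operatorname{Cone}\Phi(0,0)$, which is acyclic. The filtration is finite in each ghost number, so the cone itself is acyclic. ∎

We state the main step over any commutative $\mathbb C$-algebra $B$, in order to reuse it in §5. Let $W\in B[p]$ be linear in $p$. A *factorization* of $W$ is a graded $B$-module $L$ with a series $\delta=\delta_0+\delta_1+\cdots$ such that $\delta^2=W$. Here $\delta_k$ is homogeneous of order $k$ in $p$, with $B$-linear coefficients of degree $1-2k$.

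For two factorizations $L,L'$ of $W$, put
$$\mathcal H^i=\prod_{k\ge0}\operatorname{Hom}_B^{\,i-2k}(L,L')\otimes\mathbb C[p]_k,\qquad d\Phi=\delta'\Phi-(-1)^i\Phi\delta .$$
This is a complex, since $d^2\Phi=W\Phi-\Phi W=0$. When weights are present, we keep only series and module maps of weight zero.

**Lemma 2.** *Suppose that $(L,\delta_0)$ is a free resolution of $\Gamma$, and that $(L',\delta_0')$ has cohomology $\Gamma'$ concentrated in degree $0$. Then $H^{<0}(\mathcal H)=0$, and setting $p=0$ gives an isomorphism $H^0(\mathcal H)\cong\operatorname{Hom}_B(\Gamma,\Gamma')$.*

*Proof.* Let $\mathcal H_+\subset\mathcal H$ be the subcomplex of series vanishing at $p=0$. The quotient $\operatorname{Hom}_B(L,L')$ computes $\operatorname{Ext}_B(\Gamma,\Gamma')$, so it is exact in negative degrees.

Let $\Psi\in\mathcal H_+$ be a cocycle of degree $i\le1$. Its lowest term has some order $k\ge1$. The coefficients of that term are cocycles in $\operatorname{Hom}_B(L,L')$ of degree $i-2k<0$, so they are coboundaries. We can therefore remove that term by subtracting $d$ of an element of order $k$. Continuing order by order shows that $\Psi$ is a coboundary in $\mathcal H_+$.

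Thus $H^{\le1}(\mathcal H_+)=0$, and the long exact sequence gives both claims. ∎

**Proof of Theorem A.** Let $\Gamma=\Gamma_{n,m}$ and $M=\mu A(n,m)$.

*The invariants of $M$.* By (2), $L_{A(\Gamma)}$ is the Koszul complex of the eight operators $\bar\lambda_{i\alpha}-\lambda_{i\alpha}$ on $\Gamma[\lambda]$. Up to sign, each is monic in its own variable. So they form a regular sequence, with quotient $\Gamma$. By Lemma 1(a), $A(\Gamma)$ has derived invariants $\Gamma$.

The same then holds for $M$ and for every multiplet quasi-isomorphic to it. In particular, $L_M$ is a free resolution of $\Gamma$. The module $\Gamma$ determines the sheaf $\mathcal O(n,m)$, so $(n,m)$ is unique.

*The converse.* Suppose that $E$ has derived invariants isomorphic to $\Gamma$. By Lemma 1(a), Lemma 2 applies to $L_M$ and $L_E$. It lifts an isomorphism $\phi:\Gamma\to H^0(L_E)$ to a series $\Phi$ with $\delta_E\Phi=\Phi\delta_M$. By homogeneity and finite-dimensionality, the coefficient of each $\lambda$-monomial in $\Phi$ is polynomial in $p$, hence a differential operator.

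The weight-zero endomorphisms of $\Gamma$ are those of $\mathcal O(n,m)$, namely the scalars. Since $G$ has no nontrivial characters, $\phi$ is equivariant. Averaging the coefficients of $\Phi$ over $SU(2)\times SU(4)$ therefore makes $\Phi$ invariant without changing $\phi$. By Lemma 1(b), $\Phi:M\to E$ is a quasi-isomorphism of multiplets.

If $E$ is minimal, Lemma 1(b) says that $\Phi(0,0)$ is bijective. Then $\Phi$ is invertible as a series, and its inverse is polynomial by homogeneity. ∎

## 4. Proof of Theorem B

We use two classical rules [FuH].

- *Cauchy:* as an $SL(U)\times GL(S)$-module,
$$\Lambda^j(U\otimes S)=\bigoplus_{\substack{a+b=j\\4\ge a\ge b\ge0}}U_{a-b}\otimes S_{\omega_a+\omega_b}.$$
- *Pieri:* $\operatorname{Sym}(S)\otimes S_\kappa$ is the sum, without multiplicity, of the $S_\nu$ whose Young diagram arises from $\kappa$ by adding at most one box to each column.

Put $P=\mathbb C[s]\otimes\Lambda[\theta]$ and $e_i=\sum_\alpha s_\alpha\,\partial/\partial\theta_{i\alpha}$. The complex in (3) is the part of
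$$\bigl(\mathbb C[u]\otimes P,\ \ u_1e_1+u_2e_2\bigr)$$
on which $\deg_u-\deg_s=n-m$. Its ghost number is $\deg_s-m$.

The $e_i$ anticommute, square to zero and commute with $GL(S)$. So the space $P_\nu\subset P$ of $GL(S)$-highest weight vectors of weight $\nu$ is a module over $\Lambda[e_1,e_2]$. It suffices to treat each $P_\nu$ separately. By the two rules, only the following $\nu$ occur.

**Case 1: $\nu$ has $r\ge2$ columns.** Then $\nu=\omega_a+\omega_b+(r-2)\omega_1$ with $4\ge a\ge b\ge1$. Each of the first two columns either received a box from Pieri's rule or did not. Hence
$$P_\nu=U_{a-b}\ \oplus\ (U_{a-b+1}\oplus U_{a-b-1})\ \oplus\ U_{a-b},$$
in $\theta$-orders $a+b$, $a+b-1$ and $a+b-2$. Call the first summand $T$. Then $\dim P_\nu=4\dim T$, and $T$ contains
$$z=s_1^{r-2}\,\theta_{11}\cdots\theta_{1a}\,\theta_{21}\cdots\theta_{2b}.$$
We have $e_1e_2z\ne0$, because it contains the monomial $s_1^r\,\theta_{12}\cdots\theta_{1a}\,\theta_{22}\cdots\theta_{2b}$ with coefficient $\pm1$. The operator $e_1e_2$ commutes with $SL(U)$ and $T$ is irreducible, so $e_1e_2$ is injective on $T$.

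Every nonzero submodule of $\Lambda[e_1,e_2]\otimes T$ meets $e_1e_2\otimes T$ nontrivially. So the map $\Lambda[e_1,e_2]\otimes T\to P_\nu$ is injective, and by dimension it is bijective.

Thus $\mathbb C[u]\otimes P_\nu$ is $T$ tensored with the Koszul complex of $u_1,u_2$. Its cohomology is $e_1e_2T\cong U_{a-b}$, with $\deg_u=0$, $\deg_s=r$ and $\theta$-order $a+b-2$. This contributes only when $m-n=r$, and gives the last row of the table.

**Case 2: $\nu=\omega_k$ with $0\le k\le4$.** Here $P_\nu=U_k\oplus U_{k-1}$, with $\deg_s=0,1$ and $\theta$-orders $k,k-1$.

For $k\ge1$ we have $e_1(\theta_{11}\cdots\theta_{1k})\ne0$, and an equivariant map $U^*\otimes U_k\to U_{k-1}$ is unique up to scale. So we may realize both summands as forms in auxiliary variables $y_1,y_2$, with $e_i=\partial/\partial y_i$ on the first summand. This case contributes only when $n-m\ge-1$. For $(n,0)$ the complex is
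$$u\cdot\partial_y:\ U_n\otimes U_k\longrightarrow U_{n+1}\otimes U_{k-1}.$$

The operators $u\cdot\partial_y$ and $y\cdot\partial_u$ generate an $\mathfrak{sl}_2$ acting on forms of degree $n+k$ in $(u,y)$. Our map is its raising operator between adjacent weight spaces, so it is injective or surjective. By the Clebsch–Gordan rule, source minus target equals $U_{n-k}-U_{k-n-2}$, and at most one of these two terms is nonzero. So the kernel is $U_{n-k}$ and the cokernel is $U_{k-n-2}$. These are the first two rows. ∎

## 5. Supplement: the holomorphic twist

The twist of $M=\mu A(n,m)$ by a square-zero supercharge $Q$ is its space of sections with differential $\delta(Q,\partial)$. All nonzero such $Q$ are $G$-conjugate. We take $\lambda_{11}(Q)=1$ and all other coordinates zero.

Embed $GL_3$ in $G$ as follows. An element $g$ with determinant $\chi$ acts by $g$ on $\langle s_2,s_3,s_4\rangle$, by $\chi$ on $u_1$, and by $\chi^{-1}$ on $u_2$ and $s_1$. This subgroup fixes $Q$. The *twisted degree* is ghost number plus R-charge, where $u_1,u_2$ have charges $-1,+1$.

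The derivatives $\partial_{12},\partial_{13},\partial_{14}$ span $[Q,\mathfrak t_1]$ and are the antiholomorphic ones. The holomorphic coordinates are $x^{23},x^{24},x^{34}$, so the canonical bundle $K$ has character $\chi^2$.

**Theorem C.** *For all $n,m$, the twist of $\mu A(n,m)$ is $GL_3$-equivariantly quasi-isomorphic to*
$$\bigl(\Omega^{0,\bullet}(\mathbb C^3,K^{(n-m)/2}),\ \bar\partial\bigr)[n].$$

*Proof.* Restrict to the slice
$$\lambda=\begin{pmatrix}1&0&0&0\\0&f_2&f_3&f_4\end{pmatrix},\qquad B=\mathbb C[f_2,f_3,f_4],\qquad W=\sum_{\beta=2}^4f_\beta\,p_{1\beta}.$$
The localization $\Gamma_{n,m}[\lambda_{11}^{-1}]$ is free over $\mathbb C[\lambda_{11}^{\pm1},\lambda_{12},\lambda_{13},\lambda_{14},\lambda_{21}]$ on the generator $u_1^ns_1^m$. So the five equations of the slice form a regular sequence on it. Hence $L_M\otimes_RB$ is a free resolution of the line $\ell=\mathbb C\,u_1^ns_1^m$, on which the $f_\beta$ act by zero. This line has character $\chi^{n-m}$ and twisted degree $-n$.

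A second factorization resolving $\ell$ is
$$N=B\otimes\Lambda[\eta_2,\eta_3,\eta_4]\otimes\ell,\qquad\delta_N=\sum_\beta\bigl(f_\beta\,\partial_{\eta_\beta}+p_{1\beta}\,\eta_\beta\bigr).$$
Here $\eta_\beta$ has degree $-1$ and twisted degree $1$, and transforms like $f_\beta$ under $GL_3$.

Lemma 2 lifts $\mathrm{id}_\ell$ to a map $\Phi:N\to L_M\otimes_RB$. It is polynomial in $p$ because both complexes are bounded. By averaging, we may assume that it respects $GL_3$ and the twisted degree.

At $p=0$, $\Phi$ is a homotopy equivalence of free resolutions, and it remains a homotopy equivalence at $f=0$. So in the cone of $\Phi|_{f=0}$ on smooth sections, the order-zero part of the differential is exact. That part raises the degree of the fibre, and all other parts lower it. We can therefore remove the top-degree component of any cocycle by a coboundary. The degrees are bounded, so the cone is acyclic.

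At $f=0$ the target of $\Phi$ is the twist. The source has differential $\sum_\beta\eta_\beta\partial_{1\beta}=\bar\partial$, so it is the Dolbeault complex with values in $\ell$. ∎

## Appendix. Homotopy actions with mixed terms

Let $E$ now carry any homogeneous $L_\infty$ action of $\mathfrak p$ by differential operators. Assume only that its restriction to $V$ is the strict action by translations. We show that the converse direction of Theorem A still holds; the rest of the proof is unchanged.

By homogeneity, all operators have polynomial coefficients. Call a $\Lambda[v]$-valued operator *constant* if it is independent of $x$ and $v$. The operator $D$ is constant, and $[v\cdot\partial,-]$ is the de Rham differential on coefficients. As in Lemma 1(a), the Poincaré lemma gives:

(∗) *For the differential $[v\cdot\partial+D,-]$, the constant operators form a quasi-isomorphic subcomplex.*

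**Translations.** Write the differential of $C^\bullet(\mathfrak t,\mathcal E)$ as $d_{\mathfrak t}+v\cdot\partial+\sum_j\delta^{(j)}$, where $\delta^{(j)}$ has order $j$ in $\lambda$ and $\delta^{(0)}=D$. Suppose that $\delta^{(i)}$ is constant for all $i<j$. Since the differential squares to zero, $[v\cdot\partial+D,\delta^{(j)}]$ is constant. By (∗), $\delta^{(j)}$ is a constant plus $[v\cdot\partial+D,b]$, for some $b$ of bidegree $(0,0)$ and order $j$ in $\lambda$.

Conjugating the whole $\mathfrak p$-action by $1+b$ makes $\delta^{(j)}$ constant and leaves lower orders unchanged. These conjugations converge $\lambda$-adically. So, up to isomorphism, the $\mathfrak t$-action has the form (1). Lemmas 1 and 2 do not use $G$, and they give a quasi-isomorphism $\Phi:M\to E$ of homotopy $\mathfrak t$-modules.

**Lorentz and R-symmetry.** Let $\mathcal H_{\mathfrak t}$ be the complex of weight-zero cochains of $\mathfrak t$ with values in differential operators from $M$ to $E$. Its degree-zero cocycles are the $\mathfrak t$-morphisms. By (∗) and the $\lambda$-adic filtration, it is quasi-isomorphic to $\mathcal H$. Lemma 2 gives $H^{<0}(\mathcal H_{\mathfrak t})=0$ and $H^0(\mathcal H_{\mathfrak t})=\mathbb C\cdot[\Phi]$.

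The corresponding complex for $\mathfrak p$ is $\mathcal H_{\mathfrak p}=\Lambda\mathfrak g^*\otimes\mathcal H_{\mathfrak t}$. Its finite filtration by exterior degree gives the Hochschild–Serre spectral sequence, which here lies in the first quadrant. Hence
$$H^0(\mathcal H_{\mathfrak p})=H^0(\mathcal H_{\mathfrak t})^{\mathfrak g}=\mathbb C\cdot[\Phi],$$
because the semisimple algebra $\mathfrak g$ acts trivially on a line. So some $\mathfrak p$-morphism restricts to a $\mathfrak t$-morphism homotopic to $\Phi$. It is the required quasi-isomorphism. ∎
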